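\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Reciprocal sums and least common multiples]{Reciprocal sums of integers with large least common multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R(x)$ be the largest reciprocal sum of a set of integers in $[2,x]$, any two of which have least common multiple greater than $x$. Erd\H os conjectured that $R(x)\le 1+o(1)$, and Weingartner asked whether $R(x)=1-(\kappa+o(1))/\log x$ with $\kappa=0.543\ldots$\,. We answer Weingartner's question in the negative. We also prove that $R(x)=\rho+O(1/\log x)$ for a constant $\rho$, and that the members up to $x/2$ of any such set have reciprocal sum less than $1$. Whether $\rho=1$ remains open.
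\end{abstract}

\maketitle

\section{Introduction}

Call a set of integers in $[1,x]$ {\bf $x$-separated} if any two distinct members have least common multiple greater than $x$. In other words, no positive integer up to $x$ has two divisors in the set. Let $R(x)$ be the maximum of
$$
f(A):=\sum_{a\in A}\frac1a
$$
over the $x$-separated sets $A$ that do not contain $1$. Erd\H os \cite{erdos49} posed the problem of showing that $R(x)<2$, which follows from $\sum_{a\in A}\lfloor x/a\rfloor\le x$. Lehman \cite{lehman} obtained $R(x)<7/6+1/(6x)$, and in 1959 Schinzel and Szekeres \cite{SS} found the best uniform bound, $R(x)\le31/30$. It is attained by $\{2,3,5\}$ at $x=5$. The only other known example with sum greater than $1$ is $\{3,4,5,7,11\}$ at $x=11$.

As recorded in \cite{SS}, Erd\H os conjectured that
\begin{equation}\label{eq:conj}
R(x)\le 1+o(1),\quad x\to\infty.
\end{equation}
Schinzel and Szekeres proved that
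$$
1\le\liminf_{x\to\infty}R(x)\le\limsup_{x\to\infty}R(x)\le1.017262\ldots,
$$
and Chen \cite{chen} lowered the last constant to $1.0170166$. Saias \cite{saias} sharpened the lower bound to $R(x)\ge1-O(1/\log x)$. Recently Weingartner \cite{W} showed that
\begin{equation}\label{eq:kappa}
R(x)\ge1-\frac{\kappa+o(1)}{\log x},\qquad 0.543595<\kappa<0.543804,
\end{equation}
and asked \cite[Question 1]{W} whether equality holds here.

We show that the upper and lower limits of $R(x)$ agree, and that the answer to Weingartner's question is no.

\begin{theorem}\label{thm:limit}
There is a constant $\rho\ge1$ such that $R(x)=\rho+O(1/\log x)$ for $x\ge2$.
\end{theorem}

\begin{theorem}\label{thm:fifth}
For all sufficiently large $x$ we have $R(x)>1-1/(5\log x)$.
\end{theorem}

The conjecture \eqref{eq:conj} is thus the assertion that $\rho=1$, and it would follow from knowing that $R(n)\le1$ for infinitely many integers $n$. We have not been able to decide it. We can prove it, with no error term, for sets that avoid the interval $(x/2,x]$.

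\begin{theorem}\label{thm:half}
If $A\subset[2,x/2]$ is $x$-separated, then $f(A)<1$.
\end{theorem}

Equivalently, a set of integers in $[2,n]$ with reciprocal sum at least $1$ has two members with least common multiple at most $2n$. The constant $1$ is best possible, see Remark \ref{rmk:sharp}.

The constant $\rho$ can be described as follows. Given $y\ge2$, call a positive integer {\bf smooth} if all of its prime factors are less than $y$, and {\bf rough} if none of them is. Let $m_y(t)$ be the maximum of $f(J)$ over the $t$-separated sets $J$ of smooth numbers in $(t/y,t]$, where now $J=\{1\}$ is allowed. Put
$$
V(y)=\prod_{p<y}\Big(1-\frac1p\Big),\qquad \rho_y=V(y)\int_1^\infty m_y(t)\,\frac{dt}t.
$$
For example, $\rho_2=\log2$ and $\rho_3=\frac12\log6$.

\begin{theorem}\label{thm:criterion}
We have $0\le\rho-\rho_y\ll1/\log y$. The conjecture \eqref{eq:conj} holds if and only if
\begin{equation}\label{eq:series}
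\sum_{n\ge2}\frac{\max\{R(n)-1,0\}}n<\infty.
\end{equation}
If it fails, then $\rho=\rho_y$ for some $y$, and $R(x)=\rho+O_\epsilon(x^{-1+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

Throughout, $p$ is a prime, $[a,b]$ is the least common multiple of $a$ and $b$, and $P^-(n)$ is the least prime factor of $n$, with $P^-(1)=\infty$. When $x$ is understood, the {\bf level} of $n$ is $x/n$. For $x\ge1$ we write
\begin{align*}
M(x)&=\max\{f(A): A\text{ is $x$-separated}\}=\max\{R(x),1\},\\
M_y(x)&=\max\{f(A): A\subset(x/y,x]\text{ is $x$-separated}\},\\
E(x)&=M(x)-1.
\end{align*}
Then $0\le E(x)<1$ and $E(x)=E(\lfloor x\rfloor)$. We set $E(x)=0$ for $x<1$.

\section{The Schinzel--Szekeres construction}

The aim of this section is to build separated sets with reciprocal sum close to $1$ whose members all have bounded level. We do so by substituting the set of Schinzel and Szekeres into itself. Two instances of the following lemma are used in \cite{W} to obtain \eqref{eq:kappa}.

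\begin{lemma}\label{lem:subst}
Let $A$ be $x$-separated, and for each $a\in A$ let $C_a$ be $(x/a)$-separated. Then $\bigcup_{a\in A}aC_a$ is $x$-separated, and its reciprocal sum is $\sum_{a\in A}f(C_a)/a$.
\end{lemma}
\begin{proof}
Let $c\in C_a$ and $c'\in C_{a'}$. If $a\ne a'$, then $[ac,a'c']\ge[a,a']>x$, and in particular $ac\ne a'c'$. If $a=a'$ and $c\ne c'$, then $[ac,ac']=a[c,c']>x$.
\end{proof}

Let $F(1)=1$, and for $n>1$ let $F(n)=\max\{dP^-(d):d\mid n,\ d>1\}$. Put
\begin{align*}
\cA(x)&=\{n:F(n)\le x\},\\
\cB(x)&=\{n\le x:n\notin\cA(x),\text{ every proper divisor of $n$ is in }\cA(x)\}.
\end{align*}
The set $\cB(x)$ is $x$-separated \cite{SS}. By Saias \cite{saias}, or \cite[Theorem 2]{W}, there is a constant $c_0>0$ such that
\begin{equation}\label{eq:saias}
f(\cB(x))\ge1-\frac{c_0}{\log x},\quad x\ge2.
\end{equation}
If $b\in\cB(x)$, then the only divisor $d>1$ of $b$ that can have $dP^-(d)>x$ is $b$ itself. Hence
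\begin{equation}\label{eq:level}
x/b<P^-(b)\quad\text{and}\quad x/b<\sqrt x\qquad(b\in\cB(x)).
\end{equation}

\begin{proposition}\label{prop:C}
For $x\ge1$ and $y\ge2$ there is an $x$-separated set $C_y(x)\subset(x/y,x]$ with
$$
f(C_y(x))\ge1-\frac{2c_0}{\log y},
$$
no member of which has a rough proper divisor greater than $x/y$.
\end{proposition}
\begin{proof}
Let $C_y(x)=\{1\}$ for $x<y$, where all of the assertions are clear. For $x\ge y$ let
$$
C_y(x)=\bigcup_{b\in\cB(x)}b\,C_y(x/b).
$$
We argue by induction on $\lfloor x\rfloor$. The set lies in $(x/y,x]$, and it is $x$-separated by Lemma \ref{lem:subst}.

For the reciprocal sum we prove the stronger bound
\begin{equation}\label{eq:loss}
f(C_y(x))\ge1-\frac{2c_0}{\log y}+\frac{c_0}{\log x},\quad x\ge y.
\end{equation}
Put $L=2c_0/\log y-2c_0/\log x\ge0$. We may suppose that $L\le1$, as otherwise the right side of \eqref{eq:loss} is negative. For $b\in\cB(x)$ we have $f(C_y(x/b))\ge1-L$. This is trivial if $x/b<y$, and otherwise it follows from \eqref{eq:level} and the induction hypothesis. So by \eqref{eq:saias},
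$$
f(C_y(x))\ge\Big(1-\frac{c_0}{\log x}\Big)(1-L)\ge1-L-\frac{c_0}{\log x},
$$
which is \eqref{eq:loss}.

Finally, let $b\in\cB(x)$ and $c\in C_y(x/b)$, and suppose that $r>x/y$ is a rough proper divisor of $bc$. The quotient $bc/r$ is less than $y$, so it is smooth. If $b$ is rough, then $b\mid r$, and $r/b$ is a rough proper divisor of $c$ greater than $x/(by)$. This contradicts the induction hypothesis. If $b$ is not rough, then $c\le x/b<P^-(b)<y$, so $r$ is a proper divisor of $b$ and lies in $\cA(x)$. Then either $r=1\le x/y$ or $r\le x/P^-(r)\le x/y$, again a contradiction.
\end{proof}

\begin{corollary}\label{cor:truncate}
For $x\ge1$ and $y\ge2$ we have $0\le M(x)-M_y(x)\le4c_0/\log y$.
\end{corollary}
\begin{proof}
Take $A$ with $f(A)=M(x)<2$, and apply Lemma \ref{lem:subst} with $C_a=C_y(x/a)$.
\end{proof}

\section{Sets of bounded level}

The bound in Corollary \ref{cor:truncate} is uniform in $x$, so Theorems \ref{thm:limit} and \ref{thm:criterion} can be approached through $M_y(x)$ with $y$ fixed. For this we split each integer into a smooth and a rough part. This device goes back to Erd\H os \cite{erdos35}, and it was used to obtain limiting constants in related problems by Cameron and Erd\H os \cite{CE} and by McNew \cite{mcnew}.

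\begin{proposition}\label{prop:My}
For fixed $y\ge2$ and $\epsilon>0$ we have $M_y(x)=\rho_y+O(x^{-1+\epsilon})$.
\end{proposition}
\begin{proof}
Suppose that $a,a'\in(x/y,x]$ and $[a,a']\le x$. Then $[a,a']/a$ and $[a,a']/a'$ are less than $y$, so $a$ and $a'$ have the same rough part. Thus members with different rough parts may be chosen independently, and
\begin{equation}\label{eq:classes}
M_y(x)=\sum_{\substack{r\le x\\ r\text{ rough}}}\frac{m_y(x/r)}r.
\end{equation}
There are $V(y)u+O(1)$ rough numbers up to $u$, so that
\begin{equation}\label{eq:rough}
\sum_{\substack{u<r\le v\\ r\text{ rough}}}\frac1r=V(y)\log\frac vu+O\Big(\frac1u\Big),\quad 1\le u\le v.
\end{equation}

We may assume that $\epsilon<1$. There are $O(t^{\epsilon/2})$ smooth numbers up to $t$, whence $m_y(t)\ll t^{-1+\epsilon/2}$. The function $m_y$ is a right-continuous step function, and it can jump only at points $j$ and $jy$ with $j$ smooth. So $[1,x)$ splits into $O(x^{\epsilon/2})$ intervals $[t,t')$ on which $m_y$ is constant. By \eqref{eq:rough}, the terms of \eqref{eq:classes} with $x/r\in[t,t')$ contribute
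$$
V(y)\int_t^{t'}m_y(s)\,\frac{ds}s+O(x^{-1+\epsilon/2}).
$$
The term $r=1$ and the integral over $[x,\infty)$ are also $O(x^{-1+\epsilon/2})$. Adding these estimates gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

By Corollary \ref{cor:truncate} and Proposition \ref{prop:My},
$$
\rho_y\le\liminf_{x\to\infty}M(x)\le\limsup_{x\to\infty}M(x)\le\rho_y+\frac{4c_0}{\log y}.
$$
Since $y$ is arbitrary, $M(x)$ tends to a limit $\rho\ge1$, and $0\le\rho-\rho_y\le4c_0/\log y$. By \eqref{eq:saias},
\begin{equation}\label{eq:RM}
M(x)-\frac{c_0}{\log x}\le R(x)\le M(x),
\end{equation}
so $R(x)\to\rho$ as well.

Suppose first that $\rho>1$. Then \eqref{eq:conj} and \eqref{eq:series} both fail. Choose $y$ so that $M(t)>1$ for all $t\ge y$, and let $A$ be $x$-separated with $f(A)=M(x)$. If some $a\in A$ had $x/a\ge y$, we could increase $f(A)$ by applying Lemma \ref{lem:subst} with $f(C_a)>1$ and all of the other sets equal to $\{1\}$. Hence $R(x)=M(x)=M_y(x)$ for $x\ge y$, and Proposition \ref{prop:My} gives the last assertion of the theorem.

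Now suppose that $\rho=1$, so that \eqref{eq:conj} holds. We compare $f(C_y(x))$ with \eqref{eq:classes} one rough part at a time. For every rough $r$, the members of $C_y(x)$ with rough part $r$ contribute at most $m_y(x/r)/r$. If $r>x/y$, then by Proposition \ref{prop:C} the only possible such member is $r$ itself, while $m_y(x/r)=M(x/r)=1+E(x/r)$. Therefore
$$
M_y(x)\ge1-\frac{2c_0}{\log y}+\sum_{\substack{x/y<r\le x\\ r\text{ rough}}}\frac{E(x/r)}r.
$$
Letting $x\to\infty$ and using \eqref{eq:rough}, we obtain
$$
1\ge\rho_y\ge1-\frac{2c_0}{\log y}+V(y)\int_1^yE(t)\,\frac{dt}t.
$$
By Mertens' theorem $V(y)\gg1/\log y$, so the integral is bounded independently of $y$. Thus
\begin{equation}\label{eq:integral}
\int_1^\infty E(t)\,\frac{dt}t<\infty,
\end{equation}
which is equivalent to \eqref{eq:series}. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

To turn \eqref{eq:integral} into a pointwise bound, we average with the von Mangoldt function $\Lambda$. The identity $\sum_{d\mid a}\Lambda(d)=\log a$ has recently been exploited for primitive sets in \cite{chains}.

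\begin{lemma}\label{lem:mangoldt}
For $x\ge2$ we have
$$
E(x)\log x\le\sum_{d\le x}\frac{\Lambda(d)}dE(x/d)+O(1).
$$
\end{lemma}
\begin{proof}
Let $A$ be $x$-separated with $f(A)=M(x)$, and let $d\le x$. An integer $m\le x/d$ is divisible by $[a,d]/d$ exactly when $a\mid dm$, and this holds for at most one $a\in A$. So the numbers $[a,d]/d$ with $a\in A$ and $[a,d]\le x$ are distinct and form an $(x/d)$-separated set. Hence
\begin{equation}\label{eq:induced}
\sum_{\substack{a\in A\\ {[a,d]}\le x}}\frac1{[a,d]}\le\frac{1+E(x/d)}d.
\end{equation}
Fix $a$. As $d$ runs over the prime powers not dividing $a$, the number $e=[a,d]/a$ runs once over all prime powers, and $\Lambda(e)=\Lambda(d)$. Since $\sum_{e\le t}\Lambda(e)/e=\log t+O(1)$ for $t\ge1$, we get
$$
\sum_{d:\,[a,d]\le x}\frac{\Lambda(d)}{[a,d]}=\frac1a\Big(\log a+\sum_{e\le x/a}\frac{\Lambda(e)}e\Big)=\frac{\log x+O(1)}a.
$$
The lemma follows on multiplying \eqref{eq:induced} by $\Lambda(d)$ and summing over $d\le x$.
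\end{proof}

If $\rho>1$, then Theorem \ref{thm:limit} is contained in Theorem \ref{thm:criterion}. So let $\rho=1$. By \eqref{eq:RM} it is enough to show that $E(x)\ll1/\log x$ for large $x$.

Deleting the members greater than $t'$ from a $t$-separated set leaves a $t'$-separated set, so that
$$
E(t)\le E(t')+\log(t/t')+1/t',\quad 0<t'\le t.
$$
Put $\eta=1/\log x$. For $d\le x$, take $t=x/d$ and $t'=x/u$, and average over $d\le u\le(1+\eta)d$ to get
\begin{equation}\label{eq:average}
E(x/d)\le\frac1{\eta d}\int_d^{(1+\eta)d}E(x/u)\,du+\eta+\frac{2d}x.
\end{equation}
Let $D=(\log x)^3$. For $u\ge D$ we have $\eta u\ge u^{2/3}$, and so
$$
\sum_{u/(1+\eta)\le d\le u}\Lambda(d)\ll\eta u.
$$
Here the primes are handled by the Brun--Titchmarsh inequality, and higher prime powers contribute $O(\sqrt u)$. With \eqref{eq:average} and \eqref{eq:integral}, this gives
$$
\sum_{D\le d\le x}\frac{\Lambda(d)}dE(x/d)\ll1+\int_D^xE(x/u)\,\frac{du}u\ll1.
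$$
Lemma \ref{lem:mangoldt} now yields
$$
E(x)\log x\ll1+(\log\log x)\sup_{t\ge x/D}E(t).
$$
Since $E(t)<1$, we first obtain $E(x)\ll(\log\log x)/\log x$. Inserting this estimate on the right, we find that $E(x)\log x\ll1$, as required. \qed

\section{Sets with no large member}

We turn to Theorem \ref{thm:half}. As in the upper bound of Schinzel and Szekeres, we count the multiples of members of $A$ with a nonnegative weight. Their weight has many discontinuities, whereas ours is a polynomial. Let
$$
w(v)=280\,v^3(1-v)^4,\qquad \phi(t)=\frac1t\sum_{1\le k\le t}w(k/t).
$$
We have $\int_0^1w(v)\,dv=1$. The zero of order three at the origin makes the Riemann sums $\phi(t)$ approach this integral from above.

\begin{lemma}\label{lem:phi}
Write $\phi(t)=1+\theta(t)/t^4$. Then $\theta(t)>3/16$ for $t\ge2$, and $\theta(t)<3$ for $t\ge3$.
\end{lemma}
\begin{proof}
Let $B_j$ be the $j$th Bernoulli polynomial, and put $\beta_j=B_j(\{t\})$. The Euler--Maclaurin formula is exact for polynomials, and it reads
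$$
t\phi(t)=t+\sum_{j=0}^7\frac{(-1)^{j+1}}{(j+1)!\,t^j}\Big(\beta_{j+1}w^{(j)}(1)-B_{j+1}(0)w^{(j)}(0)\Big).
$$
The derivatives are read off from
\begin{align*}
w(v)&=280(v^3-4v^4+6v^5-4v^6+v^7),\\
w(1-v)&=280(v^4-3v^5+3v^6-v^7),
\end{align*}
and we find that
$$
\theta(t)=\frac73-\frac{56\beta_5}t+\frac{140\beta_6-20/3}{t^2}-\frac{120\beta_7}{t^3}+\frac{35\beta_8+7/6}{t^4}.
$$
The standard bound $|\beta_j|\le2\,j!\,\zeta(j)/(2\pi)^j$ gives $|\beta_6|\le1/42$ and $|\beta_5|,|\beta_7|,|\beta_8|\le1/30$. So for $t\ge3$,
$$
\theta(t)\ge\frac73-\frac{28}{15t}-\frac{10}{t^2}-\frac4{t^3}>0.45
$$
and
$$
\theta(t)\le\frac73+\frac{28}{15t}-\frac1{t^2}\Big(\frac{10}3-\frac4t-\frac7{3t^2}\Big)\le\frac73+\frac{28}{45}<3.
$$

For $2\le t\le3$, the definition of $\phi$ gives
$$
t^4\theta(t)=280\big((t-1)^4+8(t-2)^4\big)-t^8=\sum_{k=0}^8b_k\binom8k(t-2)^k(3-t)^{8-k},
$$
where $(b_0,\dots,b_8)=(24,36,44,36,20,16,44,106,159)$. Each $b_k$ is at least $16$, so $\theta(t)\ge16/81>3/16$.
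\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
We may assume that $A$ is nonempty, so that $x\ge4$. The products $ka\le x$ with $a\in A$ are distinct, and $w\ge0$ on $[0,1]$. Hence
$$
\sum_{a\in A}\frac{\phi(x/a)}a=\frac1x\sum_{a\in A}\sum_{k\le x/a}w(ka/x)\le\frac1x\sum_{m\le x}w(m/x)=\phi(x).
$$
For $a\in A$ we have $2\le x/a\le x/2$, so Lemma \ref{lem:phi} gives
$$
\phi(x/a)>1+\frac{3a^4}{16x^4}\ge1+\frac3{x^4}>\phi(x).
$$
Thus $\phi(x)f(A)<\phi(x)$, and so $f(A)<1$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Saias \cite{saias} showed that $|\cB(x)|\ll x/\log x$. With \eqref{eq:saias}, it follows that the set $\cB(x)\cap[2,x/2]$ has reciprocal sum $1-O(1/\log x)$.
\end{remark}

\section{Exchanges and Weingartner's question}

It remains to prove Theorem \ref{thm:fifth}. The set behind \eqref{eq:kappa} is obtained from $\cB(x)$ by replacing each member $b$ of level in $[5,6)$ with $2b,3b,5b$, and each member $b$ of level in $[11,12)$ with $3b,4b,5b,7b,11b$. Call this set $\cB'(x)$. It is $x$-separated by Lemma \ref{lem:subst}, and \cite[Theorem 3]{W} states that
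\begin{equation}\label{eq:Bprime}
f(\cB'(x))=1-\frac{\kappa+o(1)}{\log x}.
\end{equation}
We improve it by moving in the opposite direction, trading several members for a common divisor.

\begin{lemma}\label{lem:exchange}
Let $A$ be $x$-separated, let $D\subset A$, and let $n\le x$. If every multiple of $n$ in $(x/2,x]$ has a divisor in $D$, then $(A\setminus D)\cup\{n\}$ is $x$-separated.
\end{lemma}
\begin{proof}
Suppose that $a\in A$ and $[a,n]\le x$. Some multiple of $[a,n]$ lies in $(x/2,x]$. It has a divisor in $D$, and its only divisor in $A$ is $a$. So $a\in D$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $n\in\cA(x)$ have level $t$. If $t\ge p^2$, then $pn\in\cA(x)$. If $p\le t<p^2$ and $p\le P^-(n)$, then $pn\in\cB(x)$.
\end{lemma}
\begin{proof}
A divisor of $pn$ that does not divide $n$ has the form $pd$ with $d\mid n$, and $pd\,P^-(pd)\le p^2d$. This gives the first assertion. In the second case, a proper divisor $d$ of $n$ has $p^2d\le pn\le x$, while $pn\,P^-(pn)=p^2n>x$.
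\end{proof}

We also need two counting results of Weingartner \cite[Theorems 8 and 10]{W}. For fixed $s\ge2$ and $1\le z\le s$ there are constants $c_{s,z}$ and $a_s$ such that, as $u\to\infty$,
\begin{align}
|\{n\le u:F(n)\le sn,\ P^-(n)>z\}|&=(c_{s,z}+o(1))\frac u{\log u},\label{eq:c}\\
|\{n\le u:F(n)\le su\}|&=(a_s+o(1))\frac u{\log u}.\label{eq:a}
\end{align}
By Tables 1 and 2 of \cite{W}, with errors at most $10^{-4}$,
\begin{gather*}
a_2=3.0759,\qquad a_3=3.9184,\qquad c_{6,1}=3.2477,\\
c_{3,2}=0.4315,\qquad c_{4,2}=0.5242,\qquad c_{6,3}=0.2574.
\end{gather*}

Let $T_z(s,s')$ be the sum of $1/n$ over the $n\in\cA(x)$ with $P^-(n)>z$ and level in $[s,s')$.

\begin{lemma}\label{lem:T}
For fixed $2\le s_0\le s<s'$ and $1\le z\le s_0$ we have
\begin{equation}\label{eq:T}
T_z(s,s')\log x\ge c_{s_0,z}\log(s'/s)+o(1).
\end{equation}
Moreover, $T_1(2,3)\log x>0.5637$ for large $x$.
\end{lemma}
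\begin{proof}
An integer $n$ of level in $[s,s')$ lies in $\cA(x)$ if $F(n)\le sn$, and only if $F(n)\le s'n$. The first fact gives \eqref{eq:T}, by \eqref{eq:c} and partial summation.

Now use both facts on each interval of a fine partition of $[2,3)$. Since $c_{s,1}$ is nondecreasing in $s$, we see that
$$
T_1(2,3)\log x\to\int_2^3c_{s,1}\frac{ds}s,
$$
and that the number of $n\in\cA(x)$ of level in $[2,3)$ is asymptotic to
$$
\frac x{\log x}\int_2^3c_{s,1}\frac{ds}{s^2}.
$$
By \eqref{eq:a}, the last integral equals $a_2/2-a_3/3$. Apply Chebyshev's integral inequality to the nondecreasing functions $c_{s,1}$ and $s$, with the probability measure $6\,ds/s^2$ on $[2,3]$. This gives
$$
\int_2^3c_{s,1}\frac{ds}s\ge6\log\frac32\cdot\Big(\frac{a_2}2-\frac{a_3}3\Big)>0.5637,
$$
as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fifth}}

Let $x$ be large. We start from $\cB'(x)$, which contains every member of $\cB(x)$ of level less than $5$, and make four rounds of exchanges.
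\begin{enumerate}
\item For each $n\in\cA(x)$ of level in $[2,3)$, replace $2n$ with $n$.
\item For each odd $n\in\cA(x)$ of level in $[3,5)$, replace $2n,3n$ with $n$.
\item For each $n\in\cA(x)$ of level in $[18,20)$, replace $8n,12n$ with $4n$.
\item For each $n\in\cA(x)$ coprime to $6$ and of level in $[6,7)$, replace $3n,4n,5n$ with $n$.
\end{enumerate}
If the new member has level $t$, then its multiples in $(x/2,x]$ correspond to the multipliers in $(t/2,t]$. These lie in $\{2\}$ in round (1), in $\{2,3,4\}$ in rounds (2) and (3), and in $\{4,5,6\}$ in round (4). So by Lemma \ref{lem:exchange} the set stays $x$-separated, provided that the numbers to be removed are present when their turn comes. We check this with Lemma \ref{lem:grow}.

In round (1) we have $2n\in\cB(x)$. The numbers removed are distinct, even, and of level less than $3/2$.

In round (2), the number $3n$ is in $\cB(x)$ and is odd, so it survived round (1). If $x/n<4$, then $2n$ is in $\cB(x)$ and has level at least $3/2$, so it also survived. If $x/n\ge4$, then $2n$ is in $\cA(x)$ and has level in $[2,5/2)$, so it was inserted in round (1). The numbers removed are distinct. Each is either twice an odd number, or an odd multiple of $3$ of level less than $5/3$.

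In round (3), repeated use of Lemma \ref{lem:grow} shows that $2n,4n,8n$ and $3n,6n$ lie in $\cA(x)$, and then that $12n\in\cB(x)$. The level of $8n$ is in $[9/4,5/2)$, so it was inserted in round (1). The level of $12n$ is in $[3/2,5/3)$, so it survived round (1). Both numbers are multiples of $4$, so they survived round (2). As the two ranges of levels are disjoint, the numbers removed are distinct.

In round (4) we have $3n,5n\in\cB(x)$. Also $2n\in\cA(x)$, and so $4n\in\cB(x)$. The odd numbers $3n$ and $5n$ are still present, since the first has level at least $2$ and the second is coprime to $3$. The number $4n$ is still present, since it has level at least $3/2$ and is divisible by $4$ but by neither $8$ nor $3$. The numbers removed are distinct, as one sees from their greatest common divisors with $6$.

The four kinds of exchange increase the reciprocal sum by $1/(2n)$, $1/(6n)$, $1/(24n)$, and $13/(60n)$, respectively. So the total gain is
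$$
\frac12T_1(2,3)+\frac16\big(T_2(3,4)+T_2(4,5)\big)+\frac1{24}T_1(18,20)+\frac{13}{60}T_3(6,7).
$$
By Lemma \ref{lem:T}, this gain multiplied by $\log x$ is at least
\begin{multline*}
\frac{0.5637}2+\frac16\Big(c_{3,2}\log\frac43+c_{4,2}\log\frac54\Big)+\frac{c_{6,1}}{24}\log\frac{10}9+\frac{13c_{6,3}}{60}\log\frac76+o(1)\\
>0.2818+0.0401+0.0142+0.0085=0.3446.
\end{multline*}
The final set does not contain $1$, since each new member exceeds $x/7$. As $\kappa-0.3446<0.1993$, the theorem follows from \eqref{eq:Bprime}. \qed

\begin{remark}
Round (1) alone answers Weingartner's question, and we do not claim that the constant $1/5$ is optimal. If further exchanges gave $R(x)\ge1+c/\log x$ for some $c>0$ and all large $x$, then \eqref{eq:series} would fail, and Theorem \ref{thm:criterion} would disprove \eqref{eq:conj}.
\end{remark}

\end{document}
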